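\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bB}{\mathbf B}
\newcommand{\bff}{\mathbf f}
\newcommand{\bn}{\mathbf n}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\fact}[1]{\smallskip\noindent\textbf{Fact #1:}}

\begin{document}
\title[Conormal varieties in cominuscule Grassmannians]
{Conormal varieties in Lagrangian and other cominuscule Grassmannians}
\author{Claude}
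\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Singh's conjecture for all cominuscule Grassmannians, the
Lagrangian ones included, in zero or good characteristic: the conormal
variety of a Schubert variety is the scheme-theoretic intersection of the
preimages of that Schubert variety and of the associated orbital variety.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simple, simply connected group over an algebraically closed
field $K$ whose characteristic is zero or good for $G$. Let $B$ be a Borel
subgroup and $P\supset B$ a cominuscule parabolic subgroup, and let $\fu$
be the Lie algebra of the unipotent radical of $P$. The cotangent bundle
$T^*X=G\times^P\fu$ of $X=G/P$ carries two maps,
\begin{gather*}
\pi:T^*X\to X,\quad (g,x)\mapsto gP,\\
\mu:T^*X\to\fg,\quad (g,x)\mapsto \operatorname{Ad}(g)x.
\end{gather*}
For a Schubert variety $X_w\subset X$, the \emph{conormal variety}
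$T^*_XX_w$ is the closure of the conormal bundle of the open Schubert
cell. Its image $O_w=\mu(T^*_XX_w)$ is an \emph{orbital variety}. We give
all three varieties their reduced structures.

Lakshmibai (cf.\ \cite{La}) embedded the cotangent bundle of the ordinary
Grassmannian as an open subset of an affine Schubert variety, and
Lakshmibai, Ravikumar and Slofstra (cf.\ \cite{LRS}) did the same for every
cominuscule $X$. Under this embedding some conormal varieties, but not
all, become open subsets of affine Schubert varieties (cf.\ \cite{LS}).
Singh (cf.\ \cite{Si}) found set-theoretic equations for $T^*_XX_w$ in
types $A$ and $C$, and conjectured that
\begin{equation}\label{singh}
T^*_XX_w=\pi^{-1}(X_w)\cap\mu^{-1}(O_w)
\end{equation}
for every Schubert variety in every cominuscule $X$. He obtained
\eqref{singh} as an equality of sets in types $A$, $B$, $C$ and for smooth
$X_w$, and as an equality of schemes when $X_{w_0w}$ is smooth.

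We prove that \eqref{singh} always holds as an equality of schemes
(cf.\ Corollary \ref{conj}). More generally, we prove the corresponding
equality for the closure of $Bw\fa$ in $T^*X$, where $w$ is any element of
the Weyl group and $\fa$ is any $B$-stable subspace of $\fu$
(cf.\ Theorem \ref{mainthm}).

The Lagrangian Grassmannian presents a particular difficulty. Its conormal
varieties need not be normal (cf.\ Remark \ref{nonnormal}), so they are not
modelled on Schubert varieties, and their functions are not simply the
functions on a resolution. Our proof makes no use of their normality. We
construct a basis of a quantum deformation of the symmetric algebra of
$\fu$ which is compatible with $\fa$ and which makes each graded piece a
based module in the sense of Lusztig. The equality \eqref{singh} then
comes down to the tensor product rule for crystals.

The paper has four further sections. In \S\ref{prelim}, we set up notation
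and discuss based modules. In \S\ref{module}, we construct the based module
$N_d$ attached to the $d$-th symmetric power of $\fu$, and extend it from
the Levi subgroup to $G$. In \S\ref{main}, we prove a linear-algebraic form
of \eqref{singh}. In \S\ref{conormal}, we deduce the results on conormal
varieties.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Based modules}\label{prelim}
Fix a maximal torus in $B$. Let $R$ be the root system, $W$ the Weyl
group, $\{\alpha_i\}_{i\in I}$ the simple roots and $\theta$ the highest
root. The subgroup $P=LU_P$ is obtained by omitting a simple root
$\alpha_c$ whose coefficient in $\theta$ is $1$. Put $J=I\setminus\{c\}$,
and let $\omega$ be the fundamental weight attached to $\alpha_c$. The
group $U_P$ is abelian, and there is an $L$-equivariant isomorphism
$\exp:\fu\to U_P$.

A $B$-stable subspace $\fa\subset\fu$ is a sum of root spaces. Its set of
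roots $R(\fa)$ contains every root of the form $\beta+\alpha$ with
$\beta\in R(\fa)$ and $\alpha$ a positive root. We write
$\Gamma^d\fa=(\operatorname{Sym}^d\fa^*)^*$. This space is spanned by the
divided powers $x^{[d]}$, $x\in\fa$.

Normalize the invariant form so that short roots have square length $2$.
Put $d_\beta=(\beta,\beta)/2$, $q_\beta=q^{d_\beta}$ and
$q_i=q_{\alpha_i}$. Let $U$ be the quantized enveloping algebra of $G$
over $\QQ(q)$, with the conventions of \cite{K1}; thus
\[
\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+t_i\otimes f_i.
\]
Let $U_J\subset U$ be the subalgebra corresponding to $L$. All modules are
graded by the weight lattice of $G$. The simple modules of highest weight
$\lambda$ are denoted by $V(\lambda)$ and $V_J(\lambda)$. Let
$\cA=\ZZ[q,q^{-1}]$, and let $A_0\subset\QQ(q)$ be the local ring at $q=0$.
The word \emph{semilinear} refers to $q\mapsto q^{-1}$.

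\subsection{Definition and basic facts}
A \emph{based module} over $U$ is a finite-dimensional module $M$ with a
basis $\bB$ of weight vectors such that:
\begin{enumerate}
\item $M_\cA=\cA\bB$ is stable under the divided powers
$e_i^{(k)},f_i^{(k)}$;
\item the semilinear involution fixing $\bB$, called the \emph{bar
involution}, commutes with the $e_i$ and the $f_i$;
\item $\cL=A_0\bB$, with the image of $\bB$ in $\cL/q\cL$, is a crystal
basis.
\end{enumerate}
This is the definition of \cite[27.1.2]{Lu}, with $v=q^{-1}$. It applies
equally to Levi subalgebras of $U$. We identify $\bB$ with its image in
$\cL/q\cL$, so that the Kashiwara operators $\te_i,\tf_i$ act on
$\bB\cup\{0\}$. We write $\te_i^{\max}b$ for the top of the $i$-string
through $b$.

Setting $q=1$ gives a rational $G$-module $M_K=M_\cA\otimes_\cA K$ with
basis $\bB$. For a based module over $U_J$ we get an $L$-module in the same
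way. We shall use the following facts.

\fact{1} A bar-invariant element of $M_\cA$ which is congruent to
$b\in\bB$ modulo $q\cL$ equals $b$. Indeed, its coordinates are
bar-invariant elements of $\ZZ[q]$, hence constants.

\fact{2} (cf.\ \cite{K1}, \cite[14.3.2, 14.4.11]{Lu}) Let $\bB(\lambda)$
be the set of elements of the canonical basis of $U^-$ which do not kill
the highest weight vector $v_\lambda\in V(\lambda)$. Then
$\bB(\lambda)v_\lambda$ makes $V(\lambda)$ a based module, and
$V(\lambda)_K$ is the Weyl module. All other elements of the canonical
basis lie in
\[
\sum_{i}\ \sum_{k>\langle\lambda,\alpha_i^\vee\rangle}U_\cA^-f_i^{(k)}.
\]

\fact{3} (cf.\ \cite[27.1.4, 27.1.7]{Lu}) Let $\lambda$ be a maximal
weight of a based module. The isotypic component of type $\lambda$ is
spanned by a subset of the basis. As a based module it is a direct sum of
copies of the simple module with its canonical basis, and the quotient by
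it is again based.

\fact{4} (cf.\ \cite[Theorem 1]{K1}, \cite[4.1.2, 27.3.1]{Lu}) Let $M,M'$
be based modules. Then $(\cL\otimes\cL',\bB\otimes\bB')$ is a crystal basis
of $M\otimes M'$, and by the tensor product rule the first factor of
$\te_i^{\max}(b\otimes b')$ is $\te_i^{\max}b$. Moreover, $M\otimes M'$ has
a semilinear involution $x\otimes x'\mapsto\Theta(\bar x\otimes\bar x')$
commuting with the $e_i$ and the $f_i$. Here
$\Theta=1+\sum_{\nu>0}\Theta_\nu$ is the quasi-$R$-matrix, and for our
coproduct $\Theta_\nu\in U^+_\nu\otimes U^-_{-\nu}$.

\smallskip
The next lemma is a variant of Kashiwara's treatment of Demazure modules
(cf.\ \cite{K2}). A Demazure crystal meets a string only in its top or in
the whole string, if at all. We do not assume this of the set $\Sigma$.

\begin{lem}\label{string}
Let $(M,\bB)$ be a based module, and let $\Sigma\subset\bB$ span an
$e_i$-stable subspace. Let $\Sigma'$ be the union of the $i$-strings which
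meet $\Sigma$. Then
\[
\Sigma'=\{b\in\bB\mid \te_i^{\max}b\in\Sigma\},\qquad
\cA\Sigma'=\sum_{k\ge0}f_i^{(k)}\cA\Sigma .
\]
\end{lem}
\begin{proof}
We regard $M$ as a based module over the rank one Levi subalgebra attached
to $i$, and use induction on $|\Sigma|$. Choose $b\in\Sigma$ with
$\ell=\langle\operatorname{wt}b,\alpha_i^\vee\rangle$ maximal. Then
$e_ib=0$. For $0\le k\le\ell$, the vector $f_i^{(k)}b$ is bar-invariant,
lies in $M_\cA$, and represents $\tf_i^kb$. By Fact 1 it belongs to $\bB$.

Thus the string $S$ through $b$ has its top in $\Sigma$ and spans a
submodule $M'$. The quotient $M/M'$ is based, with basis $\bB\setminus S$,
and $\Sigma\setminus S$ spans an $e_i$-stable subspace of it. The first
assertion follows by induction. The two sides of the second lie in
$M_\cA$, contain $\cA S=M_\cA\cap M'$, and agree modulo $M'$ by induction.
Hence they are equal.
\end{proof}

For $w\in W$, fix a reduced expression $w=s_{i_1}\cdots s_{i_l}$, and put
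\[
E_w=\te_{i_l}^{\max}\circ\cdots\circ\te_{i_1}^{\max}.
\]

\begin{cor}\label{demazure}
Let $(M,\bB)$ be a based $U$-module, and let $\Sigma\subset\bB$ span a
subspace stable under all the $e_i$. Then the linear span of
$Bw\cdot K\Sigma$ in $M_K$ has the basis $\{b\in\bB\mid E_wb\in\Sigma\}$.
\end{cor}
\begin{proof}
The lattice $\cA\Sigma=M_\cA\cap\QQ(q)\Sigma$ is stable under all
$e_i^{(k)}$, so $K\Sigma$ is $B$-stable. Let $P_i$ be the minimal parabolic
subgroup attached to $i$. By Lemma \ref{string}, the span of
$P_i\cdot K\Sigma$ is $\sum_kf_i^{(k)}K\Sigma=K\Sigma'$. The space
$\QQ(q)\Sigma'=\sum_kf_i^k\,\QQ(q)\Sigma$ is again stable under all the
$e_j$, so we may iterate. It remains to note that $P_{i_1}\cdots P_{i_l}$
is the closure of $BwB$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The module $N_d$}\label{module}
Fix a $B$-stable subspace $\fa\subset\fu$. Put $\alpha_0=-\theta$. Since
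$\alpha_c$ is cominuscule, $\{\alpha_0\}\cup\{\alpha_j\}_{j\in J}$ is a
second base of $R$, with positive roots $-R(\fu)\cup R_J^+$. Its diagram
is the affine Dynkin diagram with the node $c$ removed, which describes
the fibre of $T^*X$ in \cite{La,LRS}.

Inside this positive system, the subsets $-R(\fa)\subset-R(\fu)$ and their
complements are closed under addition of roots. So these two subsets are
nested inversion sets. Hence some reduced word for the longest element
orders the positive roots as $\beta_1,\dots,\beta_n$ with
\[
-R(\fa)=\{\beta_1,\dots,\beta_a\},\qquad
-R(\fu)=\{\beta_1,\dots,\beta_s\}.
\]

Let $\bff$ be the negative half of the quantized enveloping algebra for
the second base, with generators $f_0$ and $f_j$ ($j\in J$). Let
$x\mapsto\bar x$ be its bar involution, and let $\sigma$ be the linear
anti-automorphism fixing the generators. Let $(\ ,\ )$ be Lusztig's
symmetric form and $r_i,{}_ir$ his skew derivations (cf.\ \cite[1.2]{Lu}),
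where \emph{now we take $v=q$}. Thus
\[
(f_ix,y)=\frac{(x,{}_ir(y))}{1-q_i^{-2}},\qquad
(xf_i,y)=\frac{(x,r_i(y))}{1-q_i^{-2}}.
\]
Let $F_\bn=F_{\beta_1}^{(n_1)}\cdots F_{\beta_n}^{(n_n)}$,
$\bn\in\ZZ_{\ge0}^n$, be the PBW basis for our ordering. Write $\bn<\bn'$
if $n_k<n'_k$ for the \emph{largest} $k$ with $n_k\ne n'_k$. The following
facts are standard (cf.\ \cite[1.2.10 and Chapters 38--41]{Lu}; see also
\cite[\S\S2.1, 2.4]{BKM}, whose conventions differ from ours by $\sigma$
and by $q\mapsto q^{-1}$).

\fact{5} The $F_\bn$ form an $\cA$-basis of $\bff_\cA$. At $q=1$ they
become ordered monomials in the divided powers of Chevalley root vectors.
For each $p$, the $F_\bn$ with $n_1=\dots=n_p=0$ span a subalgebra.

\fact{6} The $F_\bn$ are mutually orthogonal, and
\[
(F_\bn,F_\bn)=\prod_k\prod_{h=1}^{n_k}(1-q_{\beta_k}^{-2h})^{-1}.
\]

\fact{7} $\overline{F_\bn}\in F_\bn+\sum_{\bn'>\bn}\cA F_{\bn'}$.

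\fact{8} For $x,y$ of the same weight,
$\overline{(x,\bar y)}=\pm q^k(\sigma(\bar x),y)$, where the sign and the
integer $k$ depend only on the weight.

\smallskip
Let $S_p$ be the span of the $F_\bn$ with $n_k=0$ for all $k>p$. By Facts 5
and 6, $S_p$ is the orthogonal complement of a left ideal, namely the span
of the remaining $F_\bn$. Hence $S_p$ is stable under every ${}_ir$. For
$p=s$ this left ideal is $\sum_{j\in J}\bff f_j$. We may therefore identify
\[
S_s=\bff\Big/\sum_{j\in J}\bff f_j .
\]
The right side is the parabolic Verma module of highest weight $0$ for the
second base. Thus $S_s$ is a $U_J$-module. It inherits from $\bff$ an
involution $x\mapsto\bar x$ commuting with the $e_j,f_j$, and the
$\cA$-span of its PBW basis is stable under divided powers.

We define $N_d\subset S_s$ to be the span of the $F_\bn$ with
$n_1+\dots+n_s=d$. It is a finite-dimensional $U_J$-submodule. At $q=1$ the
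parabolic Verma module becomes the distribution algebra of $U_P\cong\fu$.
So, by Fact 5, we have an isomorphism of $L$-modules
\begin{equation}\label{special}
(N_d)_K=\Gamma^d\fu,
\end{equation}
under which the $F_\bn\in N_d\cap S_a$ give a basis of $\Gamma^d\fa$.

We now make $N_d$ into a based module in three steps, and then extend it
to $U$.

\subsection{I. Two contravariant forms}\label{forms}
Let $j\in J$, let $y\in N_d$ have weight $\eta$, and put
$h=\langle\eta,\alpha_j^\vee\rangle$. As $y$ is orthogonal to $\bff f_j$,
we have $r_j(y)=0$. The commutation formula \cite[3.1.6]{Lu} gives
\[
e_jy=\frac{q_j^{\,h+2}\,{}_jr(y)}{q_j-q_j^{-1}} .
\]
It follows that \emph{$N_d\cap S_a$ is stable under the $e_j$}, and that
$(f_jx,y)=q_j^{-h-1}(x,e_jy)$ for $x\in N_d$.

Define two symmetric forms on $N_d$, for which distinct weight spaces are
orthogonal, by putting
\[
\{x,y\}=q^{-(\eta,\eta)/2}(x,y),\qquad
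\langle x,y\rangle=(-1)^dq^{-(\eta,\eta)}(x,y)
\]
on the $\eta$-weight space. Since
$(\eta+\alpha_j,\eta+\alpha_j)-(\eta,\eta)=2d_{\alpha_j}(h+1)$, we get
\begin{equation}\label{contra}
\{f_jx,y\}=\{x,e_jy\},\qquad
\langle f_jx,y\rangle=\langle x,q_j^{-1}t_je_jy\rangle .
\end{equation}
For $F_\bn\in N_d$ of weight $\eta$, put
\[
\delta_\bn=q^{\kappa(\bn)}F_\bn,\qquad
2\kappa(\bn)=(\eta,\eta)-\sum_kd_{\beta_k}n_k(n_k+1).
\]
Here $\kappa(\bn)$ is an integer. By Fact 6 the $\delta_\bn$ are mutually
orthogonal, and
\begin{equation}\label{norm}
\langle\delta_\bn,\delta_\bn\rangle
=\prod_k\prod_{h=1}^{n_k}(1-q_{\beta_k}^{2h})^{-1}\in1+q\ZZ[[q]].
\end{equation}

\subsection{II. The basis}\label{basis}
Define a semilinear map $\psi:N_d\to N_d$ by
\[
\{\psi(x),y\}=(-1)^d\,\overline{\{x,\bar y\}} .
\]

\begin{lem}\label{psi}
The map $\psi$ is an involution commuting with $e_j,f_j$ $(j\in J)$, and
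\[
\psi(\delta_\bn)\in\delta_\bn+\sum_{\bn'<\bn}\cA\,\delta_{\bn'} .
\]
\end{lem}
\begin{proof}
The first two assertions follow from the definition and \eqref{contra}.

Let $x\in N_d$ be a weight vector, regarded as an element of $\bff$. The
ideal $\sum_j\bff f_j$ is bar-stable, so by Fact 8 the element
$\sigma(\bar x)$ of $\bff$ is orthogonal to it. Fact 8 then shows that
$\psi(x)$ equals $\sigma(\bar x)$ up to a sign and a power of $q$. Hence
$\psi$ preserves $N_d\cap\bff_\cA$, which is the $\cA$-span of the
$\delta_\bn$.

By Facts 6 and 7, $\{\psi(F_\bn),F_{\bn'}\}=0$ unless $\bn'\le\bn$, and the
coefficient of $F_\bn$ in $\psi(F_\bn)$ is
\[
(-1)^dq^{(\eta,\eta)}\,\frac{\overline{(F_\bn,F_\bn)}}{(F_\bn,F_\bn)}
=(-1)^dq^{(\eta,\eta)}\prod_k\prod_{h=1}^{n_k}(-q_{\beta_k}^{-2h})
=q^{2\kappa(\bn)}.
\]
So the coefficient of $\delta_\bn$ in $\psi(\delta_\bn)$ is $1$.
\end{proof}

By Lemma \ref{psi} and \cite[24.2.1]{Lu}, there are unique $\psi$-invariant
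elements
\begin{equation}\label{bn}
b_\bn\in\delta_\bn+\sum_{\bn'<\bn}q\ZZ[q]\,\delta_{\bn'} .
\end{equation}
Up to scalars, $\psi$ is the involution which defines the dual canonical
basis (cf.\ \cite{Ki}). The $b_\bn$ differ from that basis in two ways: we
use the divided power lattice, and we interchange the roles of $q$ and
$q^{-1}$.

Let $\bB_d$ be the set of all $b_\bn$, and let $\bB_d(\fa)$ be the subset
where $n_k=0$ for all $k>a$. These exponents form a lower set for $<$.
Hence $\bB_d(\fa)$ has the same $\cA$-span as the PBW basis of
$N_d\cap S_a$. In particular, \emph{$\bB_d(\fa)$ spans a subspace stable
under the $e_j$, and it specializes to a basis of $\Gamma^d\fa$.}

\subsection{III. The crystal property}
The module $N_d$ has the character of the $d$-th symmetric power of $\fu$
over $\mathbb C$. It is therefore multiplicity free (cf.\ \cite{Sc}). Write
\[
N_d=V_J(\lambda_1)\oplus\dots\oplus V_J(\lambda_r),
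\]
numbered so that $\lambda_k$ is maximal among $\lambda_k,\dots,\lambda_r$.
By \eqref{contra}, the summands are mutually orthogonal.

\begin{prop}\label{based}
After changing the signs of some of its elements, $\bB_d$ makes $N_d$ a
based $U_J$-module.
\end{prop}
\begin{proof}
Only the crystal property remains to be proved. Let $\cL=A_0\bB_d$. By
\eqref{norm} and \eqref{bn}, the Gram matrix of $\bB_d$ for
$\langle\ ,\ \rangle$ has entries in $\ZZ[[q]]$ and is the identity modulo
$q$. Since a nonzero rational vector has positive square length,
\[
\cL=\{x\in N_d\mid\langle x,x\rangle\in A_0\}.
\]

Choose a highest weight vector $v_k\in\cL\setminus q\cL$ in each summand.
By \eqref{contra}, our form restricts on that summand to
$\langle v_k,v_k\rangle$ times Kashiwara's form. The latter takes values in
$A_0$ on the crystal lattice generated by $v_k$, and makes the crystal
basis orthonormal at $q=0$ (cf.\ \cite[\S5.1]{K1}). Also,
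$\langle v_k,v_k\rangle$ is positive at $q=0$. So the direct sum of these
crystal lattices is also $\{x\mid\langle x,x\rangle\in A_0\}$, that is, it
equals $\cL$. Thus $\cL$ is a crystal lattice. On $\cL/q\cL$, the operators
$\te_j$ and $\tf_j$ are adjoint to each other and do not increase lengths.

The decomposition $x=\sum f_j^{(k)}x_k$, with $e_jx_k=0$, is computed by
applying divided powers and dividing by quantum binomial coefficients.
These coefficients are units in $\ZZ((q))$. Hence $\te_jb$ and $\tf_jb$
have coordinates in $\ZZ[[q]]$ for $b\in\bB_d$. Modulo $q$ they are
integral vectors of length at most $1$, so they lie in
$\pm\bB_d\cup\{0\}$. By adjointness, $\te_jb=\pm b'$ implies
$\tf_jb'=\pm b$.

It follows that the common kernel of the $\te_j$ in $\cL/q\cL$ is spanned
by elements of $\bB_d$. It is also spanned by the classes of the $v_k$,
whose weights are distinct. After rescaling, each $v_k$ is therefore
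congruent to an element of $\bB_d$. The crystal basis generated by the
$v_k$ is then contained in $\pm\bB_d$, so it agrees with $\bB_d$ up to
signs.
\end{proof}

We make these sign changes once and for all.

\subsection{IV. Extension to $U$}\label{ext}
Let $m\ge0$, and let $N=N_{d,m}$ be the based module $N_d$ with all weights
shifted by $m\omega$. Since $\fu$ is abelian,
$\langle\beta,\alpha_c^\vee\rangle\ge0$ for $\beta\in R(\fu)$. So the
weights $\nu_k=\lambda_k+m\omega$ are dominant for $G$. Put
\[
V_{d,m}=V(\nu_1)\oplus\dots\oplus V(\nu_r).
\]
We identify $N$ with the $U_J$-submodule generated by the highest weight
vectors. It is the sum of the weight spaces of $V_{d,m}$ in which the
coefficient of $\alpha_c$ is largest. In particular $e_cN=0$.

\begin{prop}\label{extension}
The basis $\bB_d$ of $N_{d,m}$ extends to a basis $\bB_{d,m}$ which makes
$V_{d,m}$ a based $U$-module, with $\cA$-form $U_\cA^-N_\cA$.
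\end{prop}
\begin{proof}
Let $N^k\subset N$ and $V^k\subset V_{d,m}$ be the sums of the first $k$
summands. By Fact 3, $N^k$ is spanned by a subset of $\bB_d$, and
$N^k/N^{k-1}$ is $V_J(\nu_k)$ with its canonical basis. Let $x_k\in\bB_d$
lift the highest weight vector of this quotient. Write
\[
x_k=v_k+y_k,\qquad v_k\in V_J(\nu_k),\quad y_k\in N^{k-1}.
\]
The vector $v_k$ is bar-invariant, and it is congruent to $x_k$ modulo $q$.
The vector $y_k$ is the orthogonal projection of $x_k$ to $N^{k-1}$. Its
coordinates lie in $\ZZ[[q]]$, because the Gram matrix of the basis of
$N^{k-1}$ is invertible over that ring.

Give $V^k$ the bar involution and the crystal basis, with lattice $\cL^k$,
determined by the highest weight vectors $v_1,\dots,v_k$. They extend those
of $N^k$. Put
\[
V^k_\cA=U_\cA^-N^k_\cA=\sum_{l\le k}U_\cA^-x_l .
\]
By the triangular decomposition, this is stable under all divided powers.

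Let $h>\langle\nu_k,\alpha_i^\vee\rangle$. If $i=c$, then $f_i^{(h)}x_k=0$,
since $e_cx_k=0$. If $i\in J$, then $f_i^{(h)}x_k\in N_\cA^{k-1}$. So Fact 2
gives
\begin{equation}\label{free}
V_\cA^k=V_\cA^{k-1}\oplus\bigoplus_{u\in\bB(\nu_k)}\cA\,ux_k .
\end{equation}

Suppose inductively that $V^{k-1}_\cA$ has a bar-invariant $\cA$-basis of
weight vectors which lifts the crystal basis. For $u\in\bB(\nu_k)$, the
coordinates of $uy_k$ in this basis lie in $\ZZ((q))$. Every element of
$\ZZ((q))$ is congruent modulo $q\ZZ[[q]]$ to a unique bar-invariant
element of $\cA$. Hence there is a bar-invariant $z_u\in V_\cA^{k-1}$, of
the same weight as $ux_k$, with $uy_k-z_u\in q\cL^{k-1}$. The vector
$ux_k-z_u$ is bar-invariant and congruent to $uv_k$ modulo $q\cL^k$. By
\eqref{free}, these vectors complete the basis of $V_\cA^{k-1}$ to a basis
of $V_\cA^k$ of the same kind.

For $k=r$ we obtain a based module. Its basis contains $\bB_d$ by Fact 1.
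\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main Lemma}\label{main}
We keep $\fa$ and fix $w\in W$. Let $v_{m\omega}$ be the highest weight
vector of $V_{0,m}=V(m\omega)$. By \eqref{special}, $(V_{d,m})_K$ contains
the $P$-submodule $(N_{d,m})_K=\Gamma^d\fu\otimes v_{m\omega}$. Put
\[
D_{d,m}(\fa)=\operatorname{span}\,
Bw\cdot(\Gamma^d\fa\otimes v_{m\omega})\subset(V_{d,m})_K ,
\]
and define $D_{d,m}(\fu)$ in the same way. By \S\ref{basis} and Corollary
\ref{demazure}, these two spaces have the bases
\begin{equation}\label{sigma}
\begin{aligned}
\Sigma_{d,m}(\fa)&=\{b\in\bB_{d,m}\mid E_wb\in\bB_d(\fa)\},\\
\Sigma_{d,m}(\fu)&=\{b\in\bB_{d,m}\mid E_wb\in\bB_d\}.
\end{aligned}
\end{equation}
Let
\[
\iota:V_{d,m}\to V_{d,0}\otimes V(m\omega)
\]
be the $U$-linear map which sends $x\in N_{d,m}$ to $x\otimes v_{m\omega}$.
By Proposition \ref{extension} it respects the $\cA$-forms, so it
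specializes to a $G$-linear map $\iota_K$.

\begin{lem}\label{crucial}
For all $d,m\ge0$,
\[
D_{d,m}(\fa)=D_{d,m}(\fu)\cap
\iota_K^{-1}\bigl(D_{d,0}(\fa)\otimes V(m\omega)_K\bigr).
\]
\end{lem}
\begin{proof}
The inclusion $\subset$ follows from the equivariance of $\iota_K$. We
prove the other inclusion in three steps.

\smallskip\noindent\textbf{Step 1:} The map $\iota$ sends the highest
weight vectors $v_k$ to highest weight vectors of the tensor product which
represent distinct elements of its crystal basis. So $\iota$ respects the
crystal lattices and induces an embedding of crystals, which we write as
$b\mapsto b_1\otimes b_2$. Call the pairing of the weight of a vector with
$\rho^\vee$ its \emph{height}. We claim, as in \cite[27.3]{Lu}, that
\begin{equation}\label{tri}
\iota(b)\in b_1\otimes b_2+
\sum_{\operatorname{ht}b'>\operatorname{ht}b_1}\ZZ[q]\;b'\otimes b'' .
\end{equation}

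The involution of Fact 4 fixes $x\otimes v_{m\omega}$ for $x\in\bB_d$.
Indeed, for $\nu>0$, the space $U_\nu^+$ kills $x$ if $\nu$ involves
$\alpha_c$, and $U^-_{-\nu}$ kills $v_{m\omega}$ otherwise. Hence $\iota$
intertwines the two involutions, and $\iota(b)$ is invariant.

The coordinates of $\iota(b)$ in the basis $\{b'\otimes b''\}$ lie in
$\ZZ[q]$, and modulo $q$ they are those of $b_1\otimes b_2$. Consider the
nonzero terms for which $b'$ has the least height. Since $\Theta-1$ raises
the height of the first factor, their coefficients are bar-invariant, hence
constant. So the only such term is $b_1\otimes b_2$, with coefficient $1$.
This proves \eqref{tri}.

\smallskip\noindent\textbf{Step 2:} Let $b\in\Sigma_{d,m}(\fu)$ and suppose
that $b_1\in\Sigma_{d,0}(\fa)$. We claim that $b\in\Sigma_{d,m}(\fa)$.

The element $x=E_wb$ lies in $\bB_d$, so
$E_w(b_1\otimes b_2)=x\otimes v_{m\omega}$. By Fact 4, the first factor of
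$E_w(b_1\otimes b_2)$ is $E_wb_1$. Thus $x=E_wb_1\in\bB_d(\fa)$, as
claimed.

\smallskip\noindent\textbf{Step 3:} Let $z$ belong to the right side of the
asserted equality. Write $z=\sum c_bb$, with $b\in\Sigma_{d,m}(\fu)$ and
$c_b\in K$. After subtracting an element of $D_{d,m}(\fa)$, we may assume
that $c_b=0$ for all $b\in\Sigma_{d,m}(\fa)$. We must show that $z=0$.

If not, choose $b$ with $c_b\ne0$ and with $b_1$ of least height. By
\eqref{tri}, the coefficient of $b_1\otimes b_2$ in $\iota_K(z)$ is $c_b$.
As $\iota_K(z)\in D_{d,0}(\fa)\otimes V(m\omega)_K$, this forces
$b_1\in\Sigma_{d,0}(\fa)$. Step 2 now gives $b\in\Sigma_{d,m}(\fa)$, a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conormal varieties}\label{conormal}
We have $\pi_*\cO_{T^*X}=\bigoplus_d\mathcal S_d$, where $\mathcal S_d$ is
the vector bundle on $X$ associated to the $P$-module $(\Gamma^d\fu)^*$.
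Let $\cO(1)$ be the ample line bundle attached to $\omega$.

\subsection{Sections of $\mathcal S_d(m)$}\label{sections}
A linear form $\varphi$ on $(V_{d,m})_K$ defines a section of
$\mathcal S_d(m)$, namely the function
\[
(g,x)\mapsto\varphi\bigl(g\cdot(x^{[d]}\otimes v_{m\omega})\bigr),\qquad
g\in G,\ x\in\fu .
\]
This gives an isomorphism
\[
(V_{d,m})_K^*\cong H^0(X,\mathcal S_d(m)).
\]
Indeed, for a single Weyl module, the corresponding map from
$V(\nu)_K^*$ to the sections of the bundle associated to $V_J(\nu)_K^*$ is
an isomorphism, by transitivity of induction
(cf.\ \cite[I.3.5, II.2.13]{Ja}). The assertion follows by induction along
the filtrations $V^k$ and $N^k$ of Proposition \ref{extension}, using
\eqref{free} and the left exactness of $H^0$. Under these isomorphisms,
the multiplication map
\[
H^0(X,\mathcal S_d)\otimes H^0(X,\cO(m))\to H^0(X,\mathcal S_d(m))
\]
is the transpose of $\iota_K$.

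\smallskip
The next lemma is well known in characteristic zero. To cover all good
characteristics, we use the embedding of \cite{La,LRS}.

\begin{lem}\label{functions}
The map $\mu^*:K[\fg]\to H^0(T^*X,\cO)$ is surjective.
\end{lem}
\begin{proof}
Let $\mathcal P_0=G(K[[t]])$ and $\mathcal P_c$ be the parahoric subgroups
of $G(K((t)))$ obtained by omitting the affine node and the node $c$
respectively. Let $\mathcal Q=\mathcal P_0\cap\mathcal P_c$, and put
\[
\mathcal Y=\mathcal P_0\times^{\mathcal Q}\mathcal P_c/\mathcal Q
=G\times^P\mathcal P_c/\mathcal Q .
\]
The opposite big cell of $\mathcal P_c/\mathcal Q$ is $\exp(t^{-1}\fu)$,
so $T^*X$ is an open subset of the smooth projective variety $\mathcal Y$.

Let $p$ be the multiplication map from $\mathcal Y$ to the affine
Grassmannian $G(K((t)))/\mathcal P_0$. Its image $Z$ is a Schubert variety,
and so is normal (cf.\ \cite{Fa}). Let $\Omega=\ker(G(K[t^{-1}])\to G)$,
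viewed as the opposite big cell of the affine Grassmannian. On $T^*X$ we
have
\[
p(g,x)=g\exp(t^{-1}x)g^{-1}\in\Omega .
\]
The other opposite cells of $\mathcal P_c/\mathcal Q$ are indexed by
elements of the affine Weyl group lying outside $W$, so $p$ maps them
outside $\Omega$. As $\Omega$ is $G$-stable, $p^{-1}(\Omega)=T^*X$.

The coefficient of $t^{-1}$ in $p(g,x)$ is $\mu(g,x)$, and $\mu$ is
generically finite by Richardson's theorem. Hence
$\dim Z=\dim\mathcal Y=\ell(w_1)+\ell(w_2)$, where $w_1,w_2$ are the
minimal representatives indexing the open Schubert cells of
$\mathcal P_0/\mathcal Q$ and $\mathcal P_c/\mathcal Q$. This forces the
product $w_1w_2$ to be reduced and to be minimal in its coset modulo $W$.
So $p$ is an isomorphism on the open Schubert cell of $\mathcal Y$, and
$p:\mathcal Y\to Z$ is birational. Since $Z$ is normal, we get
$H^0(T^*X,\cO)=K[Z\cap\Omega]$.

Let $\varrho$ be the standard representation in type $A$ and the adjoint
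representation otherwise. Its kernel is central, of order invertible in
$K$. So $\varrho$ identifies $\Omega$ with the corresponding group for
$\varrho(G)$, and $K[Z\cap\Omega]$ is generated by the coefficients of the
entries of $\varrho(p(g,x))$. With $\xi=d\varrho(\mu(g,x))$, this matrix is
$1+t^{-1}\xi$ in type $A$, and $1+t^{-1}\xi+\frac12t^{-2}\xi^2$ otherwise.
Its coefficients are polynomials in $\mu(g,x)$.
\end{proof}

\begin{thm}\label{mainthm}
Let $X=G/P$ be cominuscule, let $\fa\subset\fu$ be a $B$-stable subspace,
and let $w\in W$. Let $Y\subset T^*X$ be the closure of
$\{(bw,x)\mid b\in B,\ x\in\fa\}$. Give $Y$, $X_w=\overline{BwP}/P$ and the
closed subset $\mu(Y)\subset\fg$ their reduced structures. Then
\[
Y=\pi^{-1}(X_w)\cap\mu^{-1}(\mu(Y))
\]
as closed subschemes of $T^*X$.
\end{thm}
\begin{proof}
Both sides are stable under scaling in the fibres of $\pi$. Let
$\bigoplus_d\mathcal I_d$ and $\bigoplus_d\mathcal J_d$ be the ideal sheaves
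in $\bigoplus_d\mathcal S_d$ of the left and right sides respectively. Then
$\mathcal J_d\subset\mathcal I_d$. Since $\cO(1)$ is ample, it suffices to
show that every global section of $\mathcal I_d(m)$ is a section of
$\mathcal J_d(m)$, for all $m\ge0$.

By \S\ref{sections}, $H^0(X,\mathcal I_d(m))$ is the annihilator
$D_{d,m}(\fa)^\perp$. Taking annihilators in Lemma \ref{crucial}, we obtain
\[
H^0(X,\mathcal I_d(m))=D_{d,m}(\fu)^\perp+
H^0(X,\mathcal I_d)\cdot H^0(X,\cO(m)).
\]

The first summand consists of the sections of the vector bundle
$\mathcal S_d(m)$ which vanish on $X_w$. These lie in the ideal of
$\pi^{-1}(X_w)$. For the second summand, an element of
$H^0(X,\mathcal I_d)$ is a function on $T^*X$ which vanishes on $Y$. By
Lemma \ref{functions}, it has the form $\mu^*\varphi$ with
$\varphi\in K[\fg]$, and $\varphi$ vanishes on $\mu(Y)$. So it lies in the
ideal of $\mu^{-1}(\mu(Y))$. Thus both summands are contained in
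$H^0(X,\mathcal J_d(m))$.
\end{proof}

\begin{cor}[Singh's conjecture]\label{conj}
For every Schubert variety $X_w$ in a cominuscule Grassmannian $X$,
\[
T^*_XX_w=\pi^{-1}(X_w)\cap\mu^{-1}(O_w)
\]
as schemes. In particular, this intersection is reduced and irreducible.
\end{cor}
\begin{proof}
Take $w$ minimal in its coset. Let $\fa$ be the sum of the root spaces
$\fg_\beta$ with $\beta\in R(\fu)$ and $w\beta>0$. Since $w\alpha_j>0$ for
$j\in J$, this subspace is $B$-stable. The conormal bundle of the Schubert
cell is $\{(bw,x)\mid b\in B,\ x\in\fa\}$ (cf.\ \cite[\S2]{Si}). So
Theorem \ref{mainthm} applies with $Y=T^*_XX_w$.
\end{proof}

\begin{cor}
The graded character of $K[O_w]$ is the same in characteristic zero and in
every good characteristic.
\end{cor}
\begin{proof}
Take $\fa$ as above. By Lemma \ref{functions} and \S\ref{sections}, the
part of $K[O_w]$ of degree $d$ is dual to $D_{d,0}(\fa)$. The basis
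\eqref{sigma} of this space does not depend on $K$.
\end{proof}

\begin{remark}\label{nonnormal}
The varieties in Corollary \ref{conj} need not be normal (compare \cite{PS}
for components of Springer fibres). Let $X$ be the variety of Lagrangian
subspaces $V\subset K^6$, so that $T^*_VX=\operatorname{Sym}^2V$. Let $F$
be a $B$-stable isotropic plane with basis $\epsilon_1,\epsilon_2$, and let
$X_w=\{V\mid V\cap F\ne0\}$.

Consider the quadruples $(\ell,H,V,x)$, where $\ell\subset F$ is a line,
$H$ is a plane with $\ell\subset H\subset V\cap F^\perp$, and
$x\in\ell\cdot H\subset\operatorname{Sym}^2V$. They form a smooth
irreducible variety which maps properly and birationally onto $T^*_XX_w$.
For $V\supset F$, the fibre over $(V,\epsilon_1\epsilon_2)$ consists of two
points, given by $H=F$ and $\ell=K\epsilon_1$ or $K\epsilon_2$. By
Zariski's main theorem, $T^*_XX_w$ is not normal.
\end{remark}

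\end{document}
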